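\documentclass[letterpaper,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pc}{P_{\rm c}}
\newcommand{\pt}{p_{\rm t}}

\begin{document}

\title{Existence of the Asymptotic Deployment Gain:\\
A Short Proof Without Palm Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a cellular network, the interference at a user depends on the distance to the serving base station, and for non-Poisson deployments this dependence is hard to describe. Guo and Haenggi showed that, for a large class of motion-invariant deployments, the outage probability nevertheless behaves like $\kappa\theta^m$ at small thresholds $\theta$, where $m$ is determined by the fading. In this paper, we give a short proof of their theorem that needs no information about the dependence. One elementary inequality, valid in each realization, separates the serving distance from the interference. It handles singular and non-singular path loss, with or without noise, at once.

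The proof uses only stationarity and moment conditions. Mixing, isotropy, and two of the four conditions that define the original class can therefore be dropped, and lattices are covered as well.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
The distribution of the signal-to-interference-plus-noise ratio (SINR) in a cellular network is tractable when the base stations (BSs) form a Poisson point process (PPP) \cite{ABG}, and for few other models. It is therefore useful to know when the SINR distribution of another model is asymptotically a shifted copy (in dB) of that of the PPP. Guo and Haenggi \cite{GH} named this shift the \emph{asymptotic deployment gain} (ADG). Its existence follows from their main theorem \cite[Thm.~1]{GH}: if the cumulative distribution function (CDF) of the fading behaves like $at^m$ near $0$, then, under suitable assumptions, the outage probability behaves like $\kappa\theta^m$ with $0<\kappa<\infty$.

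The hard part of this theorem is that $\kappa$ is finite. The obvious approach is to fix the location of the serving BS, but this means conditioning a general point process on an empty disk. We show that the conditioning can be avoided.

\subsection{Related Work}
The relevant work falls into two groups. The first concerns SINR asymptotics in general cellular networks. The proof in \cite{GH} does condition on the serving BS. It compares the conditioned process with the Palm version of the BS process, using a stochastic domination assumption for large serving distances and a void probability assumption for small ones. It then expands the Palm moments of the interference with the multinomial and Campbell--Mecke theorems and estimates the resulting integrals separately for the two path loss models.

Haenggi \cite[Sec.~IV]{MISR} expressed the constant in the noiseless case through the $m$th moment of the interference-to-signal ratio. There the finiteness of this moment is a hypothesis, and whether it holds for general stationary processes is left as a question. Ganti and Haenggi \cite{Ganti} computed the integer moments for the PPP and wrote the first moment for motion-invariant processes as a Palm integral. The later study \cite{GHG} relies on \cite{GH} for the cellular lower tail, and Miyoshi and Shirai \cite{MS} treat the opposite regime $\theta\to\infty$. We know of no earlier proof of the theorem in its full generality other than the original one.

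The second group concerns sums over stationary point processes. Cutting space into boxes and applying H\"older's or Minkowski's inequality is a standard way to bound such sums. It is used, for example, for the interference in \cite{Tobias} and for point counts in \cite[Lemma~8.1]{FT}.

Our proof borrows from both groups. The dominated convergence step comes from \cite{GH}, the use of a single ratio comes from \cite{MISR}, and our Lemma~\ref{lem:shot} is an instance of the box argument. What we add is the inequality that links them.

\subsection{Contributions}
Let $\xi$ be the serving distance, $I$ the interference, $W$ the noise power, and $\ell$ the path loss function, with exponent $\alpha$. We observe that
\begin{equation}
\frac{W+I}{\ell(\xi)}\le(1+\xi^\alpha)(W+S_\alpha),
\label{key}
\end{equation}
where $S_\alpha$ is the power that would be received from \emph{all} BSs under non-singular path loss. The sum $S_\alpha$ involves no serving BS, no empty disk and no singularity. The two factors in \eqref{key} are dependent, but the Cauchy--Schwarz inequality bounds the moments of their product regardless. This has three consequences:
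\begin{itemize}
\item We obtain a self-contained proof of \cite[Thm.~1]{GH} that has no Palm distributions, moment expansions or case distinctions.
\item The theorem extends to a larger class of BS models, whose defining conditions are easier to check.
\item With noise, a variant of \eqref{key} gives the exact moment condition on $\xi$.
\end{itemize}

Section~\ref{sec:model} describes the model, Section~\ref{sec:exist} states the results, and Section~\ref{sec:concl} concludes. The whole proof of the main theorem is in Appendices~\ref{app:shot} and~\ref{app:main}. The other two appendices concern the extension and the examples.

\section{System Model and Asymptotic Deployment Gain}
\label{sec:model}

\subsection{System Model}
The BSs form a stationary, almost surely (a.s.) non-empty point process $\Phi$ on $\R^2$ with intensity $\lambda\in(0,\infty)$, and they all transmit with unit power. A user at the origin is served by the nearest BS $x_0$, with any tie broken independently of the fading. The \emph{contact distance} is $\xi\triangleq\|x_0\|$. If $B\subset[0,\infty)$ is a Lebesgue null set, then
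\[
\Prob(\xi\in B)\le\E\,\Phi(\{x:\|x\|\in B\})=0.
\]
Hence $\xi$ has a density $f_\xi$, and $\xi>0$ a.s.

The path loss at distance $r$ is
\[
\ell(r)=\frac{1}{\epsilon+r^\alpha},\qquad \alpha>2,\quad \epsilon\in\{0,1\},
\]
where $\epsilon=0$ is the singular model and $\epsilon=1$ the non-singular one. The fading variables $h_x\ge0$ are independent copies of a variable $h$ with CDF $F_h$, drawn independently of $\Phi$. The noise power is a constant $W\ge0$. We set
\[
I\triangleq\sum_{x\in\Phi\setminus\{x_0\}}h_x\ell(\|x\|),
\qquad
Z\triangleq\frac{W+I}{\ell(\xi)},
\]
so that $\mathrm{SINR}=h_{x_0}/Z$. The success probability is $\Pc(\theta)\triangleq\Prob(\mathrm{SINR}>\theta)$, and $1-\Pc(\theta)$ is the outage probability.

\subsection{Asymptotic Deployment Gain}
For a target $\pt\in(0,1)$, let $\Pc^{-1}(\pt)\triangleq\inf\{\theta>0:\Pc(\theta)\le\pt\}$. The superscript PPP marks quantities for the PPP with the same intensity, path loss, fading and noise.

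\begin{definition}[Asymptotic deployment gain \cite{GH}]
When the limit exists, the ADG of $\Phi$ is
\[
\hat G\triangleq\lim_{\pt\to1}
\frac{\Pc^{-1}(\pt)}{(\Pc^{\rm PPP})^{-1}(\pt)}.
\]
\end{definition}

\section{Existence of the Asymptotic Deployment Gain}
\label{sec:exist}

\subsection{A Class of Base Station Models}
Let $N\triangleq\Phi(Q)$ be the number of BSs in the unit square $Q\triangleq[0,1)^2$.

\begin{definition}[Set $\mathcal B$]
\label{def:B}
The distribution $P_\Phi$ of a stationary point process belongs to $\mathcal B$ if
\begin{enumerate}
\item $\E(N^n)<\infty$ for all $n\in\N$;
\item $\E(\xi^n)<\infty$ for all $n\in\N$.
\end{enumerate}
\end{definition}

The theorem of Guo and Haenggi is stated for a set $\mathcal A$ \cite[Def.~3]{GH}. Its members are motion-invariant and mixing and satisfy four conditions: (i) for each $n\ge2$, the factorial moment density $\rho^{(n)}$ is bounded; (ii) certain Palm void probabilities are positive; (iii) the conditional interference is stochastically dominated by a Palm interference; (iv) all moments of $\xi$ are finite.

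We have $\mathcal A\subset\mathcal B$. Indeed, (iv) is Condition~2, and (i) gives
\[
\E\big[N(N-1)\cdots(N-n+1)\big]=\int_{Q^n}\rho^{(n)}<\infty,\quad n\ge2.
\]
Since $\E N=\lambda$ and every power of $N$ is a linear combination of falling factorials, Condition~1 follows. Mixing, (ii) and (iii) will not be used.

\subsection{Main Results}
We first record that the sum $S_\alpha$ in \eqref{key} has all moments.

\begin{lemma}
\label{lem:shot}
If $\Phi$ is stationary and all moments of $N$ and $h$ are finite, then for every $\alpha>2$ all moments of
\[
S_\alpha\triangleq\sum_{x\in\Phi}\frac{h_x}{1+\|x\|^\alpha}
\]
are finite.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:shot}.
\end{proof}

Together with \eqref{key}, this yields the main theorem.

\begin{theorem}
\label{thm:main}
Let $P_\Phi\in\mathcal B$, and suppose that
\begin{enumerate}
\item $F_h(t)\sim at^m$ as $t\to0$, for some $a,m\in(0,\infty)$;
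\item $\E(h^n)<\infty$ for all $n\in\N$.
\end{enumerate}
Then, for both path loss models and every $W\ge0$,
\begin{equation}
\lim_{\theta\to0}\frac{1-\Pc(\theta)}{\theta^m}=\kappa\in(0,\infty),
\label{limit}
\end{equation}
where
\begin{align}
\kappa&=a\,\E(Z^m)\nonumber\\
&=\int_0^\infty\E\big[a\,\ell(y)^{-m}(I+W)^m\,\big|\,\xi=y\big]f_\xi(y)\,dy.
\label{kappa}
\end{align}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Rotations about the origin do not change $I$. So if $\Phi$ is isotropic, the law of $I$ given $\xi=y$ is its law given $x_0=\zeta$ with $\|\zeta\|=y$. This is the variable denoted by $I(\Phi_o^\zeta)$ in \cite{GH}, and \eqref{kappa} is the formula for $\kappa$ given there. Since $\mathcal A\subset\mathcal B$, Theorem~\ref{thm:main} contains all of \cite[Thm.~1]{GH}.

The PPP belongs to $\mathcal B$, because $N$ is Poisson and $\Prob(\xi>r)=e^{-\lambda\pi r^2}$. The existence of the ADG then follows as in \cite[Cor.~1]{GH}.

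\begin{corollary}
\label{cor:adg}
Under the assumptions of Theorem~\ref{thm:main}, the ADG exists and equals $\hat G=(\kappa^{\rm PPP}/\kappa)^{1/m}$.
\end{corollary}
\begin{proof}
Since $\Pc$ is monotone, \eqref{limit} gives $\Pc^{-1}(\pt)\sim((1-\pt)/\kappa)^{1/m}$ as $\pt\to1$. Divide by the same relation for the PPP.
\end{proof}

Replacing $\alpha$ by a smaller exponent in the interference part of \eqref{key} shows how much of Condition~2 is needed.

\begin{corollary}
\label{cor:sharp}
Keep the assumptions of Theorem~\ref{thm:main}, except for Condition~2 of Definition~\ref{def:B}.
\begin{enumerate}
\item For $W=0$, \eqref{limit} and \eqref{kappa} hold if $\E(\xi^p)<\infty$ for some $p>2m$.
\item For $W>0$, they hold if and only if $\E(\xi^{\alpha m})<\infty$. Otherwise, $(1-\Pc(\theta))/\theta^m\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

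\subsection{Special Cases}
Besides the PPP, the main examples in \cite{GH} are the following two processes \cite[Ch.~3]{book}.

\emph{Mat\'ern cluster process (MCP):} Each point of a parent PPP independently produces a Poisson number of daughters, placed uniformly in the disk of radius $r_{\rm c}$ around it. The daughters are the BSs.

\emph{Mat\'ern hard-core process (MHP) of type II:} The points of an underlying PPP receive independent uniform marks. A point becomes a BS if no other point within distance $r_{\rm h}$ has a smaller mark.

We add the \emph{stationary lattices}, obtained by translating a lattice by a vector that is uniform on a fundamental cell. They are not mixing, so they lie outside $\mathcal A$.

\begin{lemma}
\label{lem:examples}
The distributions of the MCP, the MHP and all stationary lattices are in $\mathcal B$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:examples}.
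\end{proof}

Nakagami-$m$ fading satisfies the assumptions of Theorem~\ref{thm:main} with $a=m^{m-1}/\Gamma(m)$. For this fading, the ADG thus exists for all the models above, including the triangular lattice, whose ADG was estimated by simulation in \cite{GH}.

\section{Conclusions}
\label{sec:concl}
The relation $1-\Pc(\theta)\sim\kappa\theta^m$ requires only that the unconditional moment $\E(Z^m)$ be finite. We obtained this from the inequality \eqref{key}, which bounds $Z$ by a product of two variables whose moments can be estimated separately. The argument does not give the bounds of \cite[Lemma~1]{GH} on the interference for each fixed location of the serving BS, but it shows that the existence of the ADG does not depend on them.

\appendices

\section{Proof of Lemma~\ref{lem:shot}}
\label{app:shot}
\begin{proof}
Fix an integer $n\ge1$ and write $\|X\|_n\triangleq(\E|X|^n)^{1/n}$. For $k\in\mathbb Z^2$, let
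\[
M_k\triangleq\sum_{x\in\Phi\cap(k+Q)}h_x,
\qquad
g_k\triangleq\sup_{x\in k+Q}\frac{1}{1+\|x\|^\alpha}.
\]
We have $\sum_kg_k<\infty$, since $g_k\le1$, $g_k=O(\|k\|^{-\alpha})$ and $\alpha>2$. By stationarity, each $M_k$ has the law of $M_0$, and by the convexity of $t\mapsto t^n$,
\begin{equation}
\E(M_0^n)\le\E\Big[N^{n-1}\sum_{x\in\Phi\cap Q}h_x^n\Big]
=\E(N^n)\,\E(h^n)<\infty.
\label{randomsum}
\end{equation}
As $S_\alpha\le\sum_kg_kM_k$, Minkowski's inequality gives
\[
\|S_\alpha\|_n\le\|M_0\|_n\sum_kg_k<\infty.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}
\begin{proof}
We first show that $\E(Z^m)<\infty$. A fraction in $(0,1]$ does not decrease when the same nonnegative number is added to its numerator and its denominator. Adding $1-\epsilon$, we get, for $r\ge\xi$,
\begin{equation}
\frac{\ell(r)}{\ell(\xi)}
=\frac{\epsilon+\xi^\alpha}{\epsilon+r^\alpha}
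\le\frac{1+\xi^\alpha}{1+r^\alpha}.
\label{ratio}
\end{equation}
Every interferer is at distance at least $\xi$, so $I/\ell(\xi)\le(1+\xi^\alpha)S_\alpha$. Also $W/\ell(\xi)\le(1+\xi^\alpha)W$. The sum of these two bounds is \eqref{key}. By the Cauchy--Schwarz inequality, Condition~2 of Definition~\ref{def:B} and Lemma~\ref{lem:shot},
\[
\big(\E(Z^m)\big)^2\le
\E\big[(1+\xi^\alpha)^{2m}\big]\,\E\big[(W+S_\alpha)^{2m}\big]<\infty.
\]

Next we take the limit. Given $\Phi$ and $x_0$, the variable $h_{x_0}$ has CDF $F_h$ and is independent of the other fading variables, hence of $Z$. Therefore
\begin{equation}
\frac{1-\Pc(\theta)}{\theta^m}
=\frac{\Prob(h_{x_0}\le\theta Z)}{\theta^m}
=\E\bigg[\frac{F_h(\theta Z)}{\theta^m}\bigg].
\label{outage}
\end{equation}
Since $F_h(t)\sim at^m$ and $F_h\le1$, there is a constant $A$ with $F_h(t)\le At^m$ for all $t\ge0$. So $F_h(\theta Z)/\theta^m$ is at most $AZ^m$, and it tends to $aZ^m$ as $\theta\to0$. By dominated convergence, \eqref{outage} tends to $\kappa=a\,\E(Z^m)<\infty$. Conditioning on $\xi$ in this expectation gives \eqref{kappa}.

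Finally, $\E\,\Phi(\R^2)=\infty$, so with positive probability there is at least one interferer. Since $F_h(0)=0$, we have $Z>0$ a.s.\ on that event. Hence $\kappa>0$.
\end{proof}

\section{Proof of Corollary~\ref{cor:sharp}}
\label{app:sharp}
\begin{proof}
Appendix~\ref{app:main} uses Condition~2 only to obtain $\E(Z^m)<\infty$. For the sufficiency claims it is therefore enough to prove this bound.

Suppose $\E(\xi^p)<\infty$ with $p>2m$, and choose $\beta\in(2,\alpha]$ with $\beta m<p$. Write $\langle r\rangle\triangleq\max\{1,r\}$. For $r\ge\xi$, \eqref{ratio} gives
\[
\frac{\ell(r)}{\ell(\xi)}
\le2\bigg(\frac{\langle\xi\rangle}{\langle r\rangle}\bigg)^{\alpha}
\le2\bigg(\frac{\langle\xi\rangle}{\langle r\rangle}\bigg)^{\beta}
\le\frac{4\langle\xi\rangle^\beta}{1+r^\beta}.
\]
Thus $(I/\ell(\xi))^m\le4^m\langle\xi\rangle^{\beta m}S_\beta^m$. The right side has finite mean, by H\"older's inequality with exponent $p/(\beta m)>1$ and by Lemma~\ref{lem:shot} with $\beta$ in place of $\alpha$. This proves the first claim.

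Now let $W>0$. If $\E(\xi^{\alpha m})<\infty$, the preceding argument applies with $p=\alpha m$, and the noise term $W/\ell(\xi)\le W(1+\xi^\alpha)$ also has a finite $m$th moment. So $\E(Z^m)<\infty$.

If $\E(\xi^{\alpha m})=\infty$, then $\E(Z^m)=\infty$, because $Z\ge W\xi^\alpha$. We still have $Z<\infty$ a.s.\ by \eqref{key} and Lemma~\ref{lem:shot}, so $F_h(\theta Z)/\theta^m\to aZ^m$ a.s. By Fatou's lemma, \eqref{outage} tends to infinity.
\end{proof}

\section{Proof of Lemma~\ref{lem:examples}}
\label{app:examples}
\begin{proof}
For a stationary lattice, $N$ and $\xi$ are bounded.

The MHP is a subset of a PPP, so it satisfies Condition~1. For the MCP, $N$ is at most the total number of daughters of the parents within distance $r_{\rm c}$ of $Q$. This is a sum of a Poisson number of independent Poisson variables, and its moments are finite by the estimate used in \eqref{randomsum}.

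For Condition~2, let $s=2r_{\rm c}$ for the MCP and $s=2r_{\rm h}$ for the MHP. Tile the plane with squares of side $3s$, and call the concentric square of side $s$ the core of a tile. For the MCP, call a tile good if its core contains a parent with at least one daughter. For the MHP, call it good if it contains exactly one point of the underlying PPP and that point lies in the core.

In both cases a good tile contains a BS, and the tiles are good independently with the same probability $q>0$. There is $c>0$ such that, for large $r$, the disk of radius $r$ around the origin contains at least $cr^2$ tiles. Hence $\Prob(\xi>r)\le(1-q)^{cr^2}$ for large $r$, and all moments of $\xi$ are finite.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABG}
J.~G.~Andrews, F.~Baccelli, and R.~K.~Ganti, ``A tractable approach to coverage and rate in cellular networks,'' \emph{IEEE Transactions on Communications}, Vol.~59, No.~11, Nov.~2011.

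\bibitem{GH}
A.~Guo and M.~Haenggi, ``Asymptotic deployment gain: A simple approach to characterize the SINR distribution in general cellular networks,'' \emph{IEEE Transactions on Communications}, Vol.~63, pp.~962--976, Mar.~2015. Statement numbers refer to arXiv:1404.6556.

\bibitem{MISR}
M.~Haenggi, ``The mean interference-to-signal ratio and its key role in cellular and amorphous networks,'' arXiv:1406.2794, 2014.

\bibitem{Ganti}
R.~K.~Ganti and M.~Haenggi, ``Asymptotics and approximation of the SIR distribution in general cellular networks,'' arXiv:1505.02310, 2015.

\bibitem{GHG}
A.~Guo, M.~Haenggi, and R.~K.~Ganti, ``SIR asymptotics in general network models,'' arXiv:1611.04704, 2016.

\bibitem{MS}
N.~Miyoshi and T.~Shirai, ``Tail asymptotics of signal-to-interference ratio distribution in spatial cellular network models,'' arXiv:1703.05024, 2017.

\bibitem{Tobias}
A.~T\'obi\'as, ``Signal to interference ratio percolation for Cox point processes,'' arXiv:1808.09857, 2018.

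\bibitem{FT}
A.~Faggionato and C.~Tagliaferri, ``Moment bounds and exclusion processes on random Delaunay triangulations with conductances,'' arXiv:2603.22562, 2026.

\bibitem{book}
M.~Haenggi, \emph{Stochastic Geometry for Wireless Networks}, Cambridge University Press, 2012.

\end{thebibliography}
\end{document}
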